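\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\B{\mathbb{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\vol{\mathrm{Vol}}
\newcommand\vr{\mathrm{vr}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Ent{\mathrm{Ent}}
\DeclareMathOperator{\tr}{tr}
\newcommand\ntr{\mathop{\overline{\mathrm{tr}}}}

\begin{document}
\title{Likelihood ratio tests for positivity in multivariate polynomial regressions:\\ a quantitative form of Hilbert's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With one explanatory variable, the likelihood ratio test for positivity of a regression polynomial can be computed by semidefinite programming, because nonnegative polynomials are sums of squares. We determine how far this fails with several variables, for every number of variables and every degree. Consider forms of degree $2k$ in $n$ variables with the $L^2$ metric of the sphere, and let $D$ be the dimension of this space. Outside Hilbert's three cases of equality, the proportion of nonnegative forms that are sums of squares is shown to be $\binom{n+\min(k,n^2)}{n}^{-\Theta(D)}$, with absolute constants. Blekherman's theorem covers fixed degree and large $n$. Our result shows that sums of squares are exponentially rare already among ternary forms. We also find the means of the chi-bar-square null distributions for both cones, up to absolute factors in all cases and with exact constants in high dimension. Along every sequence of non-Hilbert cases with $D\to\infty$, the two null distributions become mutually singular.

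\smallskip\noindent
\textit{Key words:} chi-bar-square distribution, cone of positive polynomials, random Toeplitz operator, semidefinite programming, statistical dimension, sums of squares.
\end{abstract}

\section{Introduction}

Let $V_j$ be the space of real forms of degree $j$ in $n\ge2$ variables, regarded as functions on the unit sphere $\Sp^{n-1}$. We study the regression model
\begin{equation}\label{model}
 y_h=f(x_h)+\varepsilon_h,\qquad f\in V_{2k},\quad x_h\in\Sp^{n-1},\quad h=1,\ldots,h_0,
\end{equation}
where $k\ge1$ and the errors are independent $N(0,1)$ variables. Setting the last variable equal to one identifies $V_{2k}$ with the polynomials of degree at most $2k$ in $n-1$ explanatory variables. We write $\int$ for the average over the sphere and put $\langle f,f'\rangle=\int ff'$. The design is assumed uniform, in the sense that $h_0^{-1}\sum_h f(x_h)^2=\|f\|^2$ on $V_{2k}$. Remark \ref{rem:design} relaxes this assumption.

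The hypothesis of positivity states that $f$ belongs to the first of the closed convex cones
\[
 K=\{f\in V_{2k}\mid f\ge0\},\qquad
 \Sigma=\Bigl\{\sum_i q_i^2\Bigm| q_i\in V_k\Bigr\}\subseteq K .
\]
For $\cC=K$ or $\Sigma$, we consider the nested hypotheses
\[
 H_0:f=0,\qquad H_1:f\in\cC,\qquad H_2:f\in V_{2k}.
\]
Under $H_0$, the likelihood ratio test (LRT) statistics are mixtures of chi-square variables with weights $w_0(\cC),\ldots,w_D(\cC)$, where $D=\dim V_{2k}$ \citep{Shapiro,TK}. The top weight $w_D(\cC)$ is the solid angle of $\cC$. The mean $\delta(\cC)=\sum_i iw_i(\cC)$ is called the statistical dimension. The weights concentrate around it \citep{ALMT}, obey central limit theorems \citep{GNP,Kabluchko}, and are log-concave \citep{FW}. These general theorems leave the value of $\delta(\cC)$ to be found for each cone.

\citet{KK} treated one explanatory variable, including the case $n=2$ of (\ref{model}). They expressed the extreme weights as volumes, and computed the LRT by symmetric cone programming. Both steps depend on representing positive polynomials by squares. By the theorem of \citet{Hilbert}, $K=\Sigma$ exactly when $n=2$, $k=1$, or $(n,k)=(3,2)$. We call these the \emph{Hilbert cases}. In all other cases the programming method computes the test for $\Sigma$, and one needs to know how much smaller $\Sigma$ is than $K$.

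This is the quantitative sums of squares problem of \citet{Blekherman}. He compared the sections of the two cones by the hyperplane $\int f=1$, and proved that for fixed $k$ the ratio of their volume radii has order $n^{(k-1)/2}$. \citet{Ergur} extended such estimates to multihomogeneous forms. Blekherman's bounds separate the cones only when $n$ is large compared with $k$. For a fixed number of variables and growing degree, which is the natural regime for regression, we know of no earlier result deciding whether the proportion of sums of squares in this section tends to zero.

The main result of this paper, Theorem \ref{thm:main}, solves the problem in the whole range of $(n,k)$, up to an absolute factor in the exponent. Put
\begin{gather*}
 N_j=\dim V_j=\binom{n+j-1}{j},\qquad N=N_k,\qquad D=N_{2k},\\
 \mu=\min(n,k),\qquad L=n\log(1+\mu),\qquad \Phi=\log\binom{n+\min(k,n^2)}{n}.
\end{gather*}
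There are absolute constants $c,C>0$ such that, in every non-Hilbert case,
\begin{equation}\label{intro}
 e^{-CD\Phi}\le\frac{w_D(\Sigma)}{w_D(K)}\le e^{-cD\Phi},
 \qquad c\,\frac DL\le\delta(K)-\delta(\Sigma)\le C\,\frac DL .
\end{equation}
The first estimate also holds for Blekherman's sections. We further show that
\[
 \delta(\Sigma)\sim4N\quad(n\to\infty,\text{ uniformly in }k),\qquad
 \delta(K)\sim D/L\quad(\mu\to\infty),
\]
and that both formulas hold up to absolute factors for all $(n,k)$. Thus $\Sigma$ has only a few times as many effective degrees of freedom as a single square.

Two different mechanisms produce (\ref{intro}). For large $n$, we follow Blekherman in bounding the volume of $\Sigma$ through a random quadratic form on $V_k$. The new steps are to choose Gram matrices whose spectrum is spread out, and to adapt the Gaussian measure to the spectrum of the Gram map. Together they remove all losses in $k$. For fixed $n$, we place rescaled copies of the polynomial of \citet{Motzkin} at about $D$ locations on the sphere, and show that each location contributes a fixed amount of entropy. Rescaled Motzkin polynomials were used as obstructions for smooth functions by \citet{BBCP}. The entropy argument is in the spirit of the pattern theorem of \citet{Kesten}.

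Section \ref{sec:lrt} introduces the statistics and the two notions of volume. Section \ref{sec:null} estimates the top weights and the means, and ends with the main theorem. Section \ref{sec:comp} gives the consequences for computation.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Constants are absolute unless stated otherwise.

\section{Likelihood ratio tests and volumes}\label{sec:lrt}

\subsection{Likelihood ratio test statistics}

The least squares estimator, multiplied by $\sqrt{h_0}$, is $\widehat f=\sqrt{h_0}f+g$, where $g$ is a standard Gaussian vector in $V_{2k}$. Let $\Pi(\cdot|A)$ denote the metric projection onto a closed convex set $A$. The LRT statistics for $H_0$ against $H_1$ and for $H_1$ against $H_2$ are
\[
 \lambda_{01}(\cC)=\|\Pi(\widehat f|\cC)\|^2,\qquad
 \lambda_{12}(\cC)=\dist(\widehat f,\cC)^2=\|\widehat f\|^2-\lambda_{01}(\cC).
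\]
Under $H_0$ their means are $\delta(\cC)$ and $D-\delta(\cC)$. Their variances are at most $4D$ by the Gaussian Poincar\'e inequality. If $\B$ is the unit ball of $V_{2k}$ and $\cC^*$ is the dual cone, then
\begin{equation}\label{proj}
 \|\Pi(g|\cC)\|=\sup_{f\in\cC\cap\B}\langle g,f\rangle=\min_{h\in\cC^*}\|g+h\| .
\end{equation}
This is a 1-Lipschitz function of $g$, so its variance is at most one. Together with the Cauchy--Schwarz inequality, this shows that every random $f\in\cC$ satisfies
\begin{equation}\label{delta}
 \frac{E\langle g,f\rangle}{(E\|f\|^2)^{1/2}}\le\delta(\cC)^{1/2}\le 1+E\|\Pi(g|\cC)\| .
\end{equation}

\subsection{Two normalizations of volume}

The volume radius of $A\subset V_{2k}$ is $\vr(A)=(\vol A/\vol\,\B)^{1/D}$. We have $(\vol\,\B)^{1/D}\asymp D^{-1/2}$ and $w_D(\cC)^{1/D}=\vr(\cC\cap\B)$. Let $h$ be a centered Gaussian vector with nonsingular covariance $\Gamma$. Urysohn's inequality for $\Gamma^{1/2}(\cC\cap\B)$ gives
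\begin{equation}\label{urysohn}
 w_D(\cC)^{1/D}\le CD^{-1/2}(\det\Gamma)^{-1/2D}\,E\sup_{f\in\cC\cap\B}\langle h,f\rangle .
\end{equation}
In particular, $w_D(\cC)^{1/D}\le C(\delta(\cC)/D)^{1/2}$.

Put $\cC^1=\{f\in\cC\mid\int f\le1\}$. Then $\vol\,\Sigma^1/\vol K^1$ is the ratio of the volumes of Blekherman's sections.

\begin{prop}\label{prop:section}
For $\cC=K$ or $\Sigma$, we have $w_D(\cC)^{1/D}\le\vr(\cC^1)\le4\,w_D(\cC)^{1/D}$.
\end{prop}
\begin{proof}
The first inequality holds because $\cC\cap\B\subseteq\cC^1$. Let $F$ be uniform on $\cC^1$. By rotation invariance, $EF(x)=E\int F\le1$. As $F(x)$ is nonnegative and has a log-concave density, $EF(x)^2\le2$. Hence $E\|F\|^2\le2$, and at least half of the volume of $\cC^1$ lies in $2\B$.
\end{proof}

\section{Null distributions of the LRT statistics}\label{sec:null}

\subsection{Tools from harmonic and Gaussian analysis}

This subsection lists the known results that we use. Put $\nu=n/2$ and $(a)_j=a(a+1)\cdots(a+j-1)$.

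On the sphere, $V_j=\mathcal H_j\oplus\mathcal H_{j-2}\oplus\cdots$, where $\mathcal H_l$ is the space of spherical harmonics of degree $l$. The orthogonal projection onto $V_j$ has the Gegenbauer kernel $Z_j(x,y)=C_j^{\nu}(x^\top y)$, and $Z_j(x,x)=\int Z_j(x,\cdot)^2=N_j$. For $q\in V_j$ we have
\begin{equation}\label{sup}
 \|q\|_\infty^2\le N_j\|q\|^2,\qquad \|q\|_\infty\le N_j\int|q|,\qquad \|\nabla q\|_\infty\le j\|q\|_\infty .
\end{equation}
The first bound is the Cauchy--Schwarz inequality, and it implies the second. The third, in which $\nabla$ is the gradient in $\R^n$, is due to \citet{Kellogg}. Dougall's formula \citep[Section 6.8]{AAR} reads
\begin{equation}\label{dougall}
 Z_aZ_b=\sum_{i=0}^{\min(a,b)}\frac{a+b-2i+\nu}{a+b-i+\nu}\,
 \frac{(\nu)_i(\nu)_{a-i}(\nu)_{b-i}(2\nu)_{a+b-i}(a+b-2i)!}{i!\,(a-i)!\,(b-i)!\,(\nu)_{a+b-i}(2\nu)_{a+b-2i}}\,Z_{a+b-2i}.
\end{equation}
The sharp Hardy--Littlewood--Sobolev inequality, in the spherical form of \citet{Beckner}, gives by duality
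\begin{equation}\label{beckner}
 \Bigl\|\sum_lY_l\Bigr\|_{L^p}^2\le\sum_l\frac{(d-d/p)_l}{(d/p)_l}\|Y_l\|^2
 \qquad(Y_l\in\mathcal H_l,\ d=n-1,\ 2\le p<\infty).
\end{equation}

Let $X$ be a centered Gaussian symmetric matrix and $\ntr$ the normalized trace. Put $\sigma(X)^2=\|EX^2\|$ and $v(X)^2=\sup\{E(\tr XQ)^2\mid Q=Q^\top,\ \tr Q^2\le1\}$. For an integer $p\ge1$, let $m_{2p}(X)$ be the sum of the terms indexed by noncrossing pairings in the Wick expansion of $E\ntr X^{2p}$. Then $0\le m_{2p}(X)\le(2\sigma(X))^{2p}$, and
\begin{gather}
 (E\ntr X^{2p})^{1/2p}\le\sqrt{2p}\,\sigma(X),\label{nck}\\
 \bigl|(E\ntr X^{2p})^{1/2p}-m_{2p}(X)^{1/2p}\bigr|\le Cp^{3/4}\{\sigma(X)v(X)\}^{1/2}.\label{free}
\end{gather}
Here (\ref{nck}) is the noncommutative Khintchine inequality, and (\ref{free}) is Theorem 2.7 of \citet{BBvH}.

Finally, the centered Gaussian measure of an intersection of symmetric slabs is at least the product of their measures \citep{Sidak}. The transportation inequality of \citet{Talagrand} gives
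\begin{equation}\label{transport}
 E\,\dist(g,A)^2\le-2\log P(g\in A).
\end{equation}

\subsection{Representations for the cone $\Sigma$}

For $h\in V_{2r}$, define the symmetric operator $T_rh$ on $V_r$ by $\langle(T_rh)q,q\rangle=\int hq^2$. We identify operators with their kernels and give them the Hilbert--Schmidt inner product. The adjoint of $T_r$ is the Gram map $(T_r^*Q)(x)=Q(x,x)$, so that
\[
 \Sigma=\{T_k^*Q\mid Q\succeq0\}.
\]
A Gram matrix may have rank one. After a small increase of the degree, it can be replaced by one whose spectrum is spread out.

\begin{prop}\label{prop:flat}
For $h\in V_{2k}$ and integers $j\ge0$, $p\ge1$,
\[
 \sup_{f\in\Sigma\cap\B}\langle h,f\rangle\le(N_{k+j}/N_j)^{1/2p}\,\{\ntr(T_{k+j}h)^{2p}\}^{1/2p}.
\]
\end{prop}
\begin{proof}
Let $f=\sum_iq_i^2$ with $\|f\|\le1$, and put $Q(x,y)=\sum_iq_i(x)q_i(y)Z_j(x,y)/N_j$. This is a positive semidefinite operator on $V_{k+j}$ with $Q(x,x)=f(x)$. Hence $\langle h,f\rangle=\tr(Q\,T_{k+j}h)$ and $\tr Q=\int f\le1$. Moreover,
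\[
 \tr Q^2=\iint Q(x,y)^2\le N_j^{-2}\iint f(x)f(y)Z_j(x,y)^2\le N_j^{-1},
\]
where we used $2f(x)f(y)\le f(x)^2+f(y)^2$. By interpolation, the Schatten norm of $Q$ with exponent $2p/(2p-1)$ is at most $N_j^{-1/2p}$. Now apply H\"older's inequality.
\end{proof}

The operator $B_r=T_r^*T_r/N_r$ on $V_{2r}$ has kernel $Z_r^2/N_r$. Let $b_s^{(r)}$ be its eigenvalue on $\mathcal H_{2s}$, and define
\begin{equation}\label{theta}
 \theta_t^{(r)}=\frac{r+1-t}{r+\nu-t}\cdot\frac{r+2\nu-1+t}{r+\nu+t}
 =1-\frac{(\nu-1)(2t+\nu-1)}{(r+\nu)^2-t^2},\qquad
 P_s^{(r)}=\prod_{t=1}^s\theta_t^{(r)}.
\end{equation}

\begin{prop}\label{prop:eig}
We have $1=b_0^{(r)}\ge b_1^{(r)}\ge\cdots\ge b_r^{(r)}$, and
\[
 \frac{r+1-s}{\nu(r+1)}\,P_s^{(r)}\le b_s^{(r)}\le P_s^{(r)}\qquad(0\le s\le r).
\]
\end{prop}
\begin{proof}
We omit the superscript. Formula (\ref{dougall}) with $a=b=r$ and $i=r-s$ becomes
\[
 \frac{Z_r^2}{N_r}=\sum_{s=0}^r\pi_sZ_{2s},\qquad
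 \pi_s=\frac{e_sP_s}{r+\nu},\qquad e_s=(2s+\nu)\frac{(\nu)_s(1/2)_s}{s!\,(\nu+1/2)_s}.
\]
Thus $b_s=\sum_{t\ge s}\pi_t$, and $b_0=1$ because $\int Z_r(x,\cdot)^2=N_r$. Direct calculation gives
\[
 \frac{e_{s+1}}{e_s}=1-\frac{\nu(\nu-1)}{(2s+\nu)(s+1)(2s+2\nu+1)}\le1.
\]
Since $\theta_t$ is also nonincreasing in $t$, we get $\pi_{s+t}\le P_s\pi_t$. Summing over $t$ gives the upper bound.

Next, $e_s\ge1$, because $e_s$ increases with $\nu$ and equals one at $\nu=1$. Put $a(l)=(\nu)_l/l!$. The second factor of $\theta_t$ is at least one, so $P_t\ge P_s\,a(r-t)/a(r-s)$ for $t\ge s$. The identity $\sum_{i\le l}a(i)=a(l)(l+\nu)/\nu$ now gives $b_s\ge P_s(r+\nu-s)/\{\nu(r+\nu)\}$. This implies the lower bound, as $\nu\ge1$.
\end{proof}

\begin{prop}\label{prop:var}
(i) If $h$ is standard Gaussian in $V_{2r}$, then $E(T_rh)^2=N_rI$.

(ii) Let $j=2\lfloor k/n^3\rfloor$ and $r=k+2j$. Let $h$ be centered Gaussian in $V_{2k}$, with covariance the restriction of $B_r^{-1}$. Then $E(T_{r'}h)^2\preceq Cn^3D\,I$ for $r'=k$ and $r'=k+j$.
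\end{prop}
\begin{proof}
If $h$ has a rotation invariant covariance kernel $\Gamma(x,y)$, then $E(T_rh)^2$ is the restriction to $V_r$ of the operator with kernel $\Gamma(x,y)Z_r(x,y)$. For $q\in V_r$ we have $Z_r(x,\cdot)q\in V_{2r}$. Therefore the kernel $Z_{2r}Z_r$ maps $q$ to $N_rq$, which proves (i).

For (ii), add an independent Gaussian vector to $h$ to obtain $\widetilde h\in V_{2r}$ with covariance $B_r^{-1}$. Put $W=E(T_r\widetilde h)^2$. Since $r-r'$ is even, $V_{r'}\subseteq V_r$. For $q\in V_{r'}$ we then have
\[
 E\|(T_{r'}h)q\|^2\le E\|(T_{r'}\widetilde h)q\|^2\le\langle Wq,q\rangle .
\]
With $b_s=b_s^{(r)}$, the covariance kernel of $\widetilde h$ is
\[
 b_r^{-1}Z_{2r}-\sum_{s<r}(b_{s+1}^{-1}-b_s^{-1})Z_{2s}.
\]
By (\ref{dougall}), $Z_{2s}Z_r$ is a nonnegative combination of projections onto spaces $V_i$ with $i\equiv r\pmod 2$. Its eigenvalue on $\mathcal H_l\subseteq V_r$ is therefore nonincreasing in $l$. In view of (i), the eigenvalue of $W$ on $\mathcal H_l$ is nondecreasing in $l$. Also $W\succeq0$ and $\tr W=N_rE\langle B_r\widetilde h,\widetilde h\rangle=N_rN_{2r}$. Hence the eigenvalues of $W$ on $V_{k+j}$ are at most
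\[
 \frac{N_rN_{2r}}{N_r-N_{k+j-2}}\le\frac{r+1}{j+2}\,N_{2r}\le Cn^3D .
\]
Here $N_{-1}=0$, and we used $N_l=\prod_{i=1}^{n-1}(1+l/i)$, which also gives $N_{2r}\le(1+4n^{-3})^nD$.
\end{proof}

\subsection{A volume formula for the top weight}

Define the explicit quantity
\[
 \Psi=\sum_{t=1}^k\Bigl(1-\frac{N_{2t-2}}{D}\Bigr)\log\frac1{\theta_t^{(k)}} .
\]

\begin{prop}\label{prop:vol}
For all $n\ge2$ and $k\ge1$,
\[
 \bigl|D^{-1}\log w_D(\Sigma)+\Psi/2\bigr|\le C\log n .
\]
Moreover, $\Psi\asymp\Phi$ for $n\ge3$, and $\Psi=0$ for $n=2$.
\end{prop}
\begin{proof}
Take $j$, $r$ and $h$ as in Proposition \ref{prop:var}(ii).

\emph{Determinants.} Let $S$ be a random integer with $P(S=s)=\dim\mathcal H_{2s}/D$, $0\le s\le k$. Then $\Psi=-E\log P_S^{(k)}$. Put $\Lambda_i=-E\log b_S^{(i)}$ for $i=k,r$, so that $B_i$ has determinant $e^{-D\Lambda_i}$ on $V_{2k}$. We claim that
\begin{equation}\label{dets}
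 \Lambda_k\le\Psi+C\log n,\qquad\Lambda_r\ge\Psi-C .
\end{equation}
Each value of $S$ has probability at most $1-N_{2k-2}/D\le n/k$. Hence $Y=(k+1-S)/(k+1)$ satisfies $P(Y\le y)\le2ny$. It follows that $E\log(1/Y)\le C\log n$ and $EY^{-1/2}\le C\sqrt n$. The first claim now follows from Proposition \ref{prop:eig}.

For the second, note that $P_s^{(r)}$ is $a(r-s)/a(r)$ times a product that is nonincreasing in $r$, where $a(l)=(\nu)_l/l!$ is nondecreasing. Therefore
\[
 \log\frac{P_S^{(r)}}{P_S^{(k)}}\le\log\frac{a(r-S)}{a(k-S)}
 \le\nu\sum_{l=k+1-S}^{r-S}\frac1l\le n\log\Bigl(1+\frac4{n^3Y}\Bigr)\le\frac2{\sqrt{nY}} .
\]
Take expectations and use $b_s^{(r)}\le P_s^{(r)}$.

\emph{Upper bound.} We have $N_{k+j}/N_j\le(1+n^3)^n$. Apply Proposition \ref{prop:flat} with $p=\lceil n\log n\rceil$, followed by (\ref{nck}) and Proposition \ref{prop:var}. This gives $E\sup_{f\in\Sigma\cap\B}\langle h,f\rangle\le Cn^3\sqrt D$. By (\ref{urysohn}) and (\ref{dets}),
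\[
 w_D(\Sigma)^{1/D}\le Cn^3e^{-\Lambda_r/2}\le Cn^3e^{-\Psi/2}.
\]

\emph{Lower bound.} Choose $\tau^2=Cn^3D$ so that $X=T_kh/\tau$ satisfies $EX^2\preceq I$. Let $\phi$ be the standard normal distribution function. The map
\[
 G(h)=N^{-1}T_k^*\phi(T_kh/\tau)
\]
sends $V_{2k}$ into $\Sigma^1$. Write $T_k=\sqrt N\,\iota B_k^{1/2}$, where $\iota$ is an isometry. The derivative of $G$ is
\[
 G'(h)=\tau^{-1}B_k^{1/2}\,\iota^*\Delta\iota\,B_k^{1/2},
\]
where $\Delta$ is the derivative of the matrix function $\phi$ at $X$. In an eigenbasis of $X$, with eigenvalues $x_i$, the map $\Delta$ multiplies the $(i,l)$ entry by the divided difference of $\phi$ at $x_i,x_l$. This factor is at least $(2\pi)^{-1/2}e^{-(x_i^2+x_l^2)/2}$. In particular $G'$ is positive definite everywhere, so $G$ is injective.

Let $A_1,\ldots,A_D$ be a fixed orthonormal basis of the range of $\iota$. Jensen's inequality, applied to each eigenvector of $\iota^*\Delta\iota$, gives
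\[
 \log\det(\iota^*\Delta\iota)\ge\tr\{\iota^*(\log\Delta)\iota\}
 \ge-\frac D2\log2\pi-\sum_{a=1}^D\tr(A_a^2X^2).
\]
The expectation of the right side is at least $-CD$. If $\varphi$ is the density of $h$, a change of variables and Jensen's inequality yield
\[
 \log\vol\,\Sigma^1\ge\log E\frac{\det G'(h)}{\varphi(h)}
 \ge E\log\frac{\det G'(h)}{\varphi(h)}
 \ge D\Bigl(\frac{\Lambda_r}2-\Lambda_k-\log\tau-C\Bigr).
\]
Thus $\log\vr(\Sigma^1)\ge-\Psi/2-C\log n$ by (\ref{dets}), and Proposition \ref{prop:section} applies.

\emph{Order of $\Psi$.} For $n=2$, all $\theta_t^{(k)}$ equal one. Let $n\ge3$ and $l=k+1-t$. The coefficient
\[
 1-\frac{N_{2t-2}}D=1-\prod_{i=1}^{n-1}\Bigl(1-\frac{2l}{2k+i}\Bigr)
\]
is at most $\min(1,nl/k)$, and is at least $c$ when $l\ge k/n$. Also,
\[
 \frac1{\theta_t^{(k)}}=1+\frac{\nu-1}{l}\cdot\frac{2t+\nu-1}{k+2\nu-1+t}
\]
is at most $1+n/l$, and is at least $1+n/(12l)$ when $t\ge k/2$. Hence
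\[
 c\sum_{k/n\le l\le k/2+1}\log(1+n/l)\le\Psi\le\sum_{l=1}^k\min(1,nl/k)\log(1+n/l).
\]
Since $\sum_{l\le k}\log(1+n/l)=\log\binom{n+k}n$ has decreasing terms, this settles the case $k\le n$.

For $x=k/n>1$ we have $\Phi\asymp n\log(1+\min(x,n))$. The upper sum is at most $\Phi$ if $k\le n^2$, and is always at most $\sum_{l\le k}\min(n^2/k,n/l)\le Cn\log n$. The lower sum is at least
\[
 \sum_{x\le l\le k/2+1}\frac n{n+l}\ge n\log\Bigl(1+\frac{(\nu-1)x}{n+1+x}\Bigr)\ge c\,\Phi .\qedhere
\]
\end{proof}

\subsection{Means of the null distributions}

\begin{prop}\label{prop:dS}
For all $(n,k)$, we have $\delta(\Sigma)\asymp N$. As $n\to\infty$, $\delta(\Sigma)/N\to4$ uniformly in $k$.
\end{prop}
\begin{proof}
For bounded $n$, we have $\delta(\Sigma)\le D\le2^{n-1}N$. In this case $\Phi$ is bounded, so (\ref{urysohn}) and Proposition \ref{prop:vol} give $\delta(\Sigma)\ge cD$. It remains to prove the limit. All $o(1)$ terms below are uniform in $k$.

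Put $s=\lceil k/4\rceil$, and write $g=g_0+g_1$ with $g_0\in V_{2s-2}$ and $g_1\perp V_{2s-2}$. Since $2s-2<k/2$,
\begin{equation}\label{low}
 N_{2s-2}/N\le\{1+(n-1)/k\}^{-k/2}\le n^{-1/2}.
\end{equation}
Let $n\ge3$ and $k\le r\le2k$. By (\ref{theta}), $P_s^{(r)}\le\exp\{-(\nu-1)s(s+\nu)/(r+\nu)^2\}\le e^{-c\mu}$, and also $P_s^{(r)}\le\theta_1^{(r)}\le C\mu/n$. We take the geometric mean of these bounds. By Propositions \ref{prop:eig} and \ref{prop:var}(i), the matrix $X_r=T_rg_1/\sqrt{N_r}$ then satisfies
\begin{equation}\label{sv}
 \sigma(X_r)\le1,\qquad v(X_r)^2=b_s^{(r)}\le Cn^{-1/2}e^{-c\mu}.
\end{equation}

\emph{Upper bound.} Take $j=\lfloor k/n^2\rfloor$, $r=k+j$ and $p=\lceil\mu\log^2n\rceil$. Then $N_r=(1+o(1))N$ and $\log(N_r/N_j)\le C\mu\log n=o(p)$. By (\ref{free}) and (\ref{sv}), $(E\ntr X_r^{2p})^{1/2p}\le2+o(1)$. Proposition \ref{prop:flat} and (\ref{low}) give
\[
 E\|\Pi(g|\Sigma)\|\le E\|g_0\|+(2+o(1))\sqrt N=(2+o(1))\sqrt N .
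\]
Now use (\ref{delta}).

\emph{Lower bound.} Let $X=X_k$. We have $I-EX^2=E(T_kg_0)^2/N$, whose norm is at most
\[
 N^{-1}\int|Z_{2s-2}(x,\cdot)Z_k(x,\cdot)|\le(N_{2s-2}/N)^{1/2}=o(1).
\]
The matrix attached to a noncrossing pairing is built from $I$ by products and by the contraction $Q\mapsto E(XQX)$. For fixed $p$ it is therefore $I+o(1)$, and $m_{2p}(X)$ tends to the $p$th Catalan number. Odd moments vanish. By (\ref{free}), the mean spectral distribution of $X$ tends to the semicircle law $\varrho$ on $[-2,2]$.

Given $\epsilon>0$, fix a compactly supported Lipschitz function $\phi\ge0$ with $\int\phi\,d\varrho=1$ and $\int x\phi(x)\,d\varrho\ge2-\epsilon$. Put $f=N^{-1}T_k^*\phi(X)\in\Sigma$. As $f$ is independent of $g_0$,
\[
 E\langle g,f\rangle=\sqrt N\,E\ntr\{X\phi(X)\}\ge(2-\epsilon-o(1))\sqrt N .
\]
Decompose $f=f_0+f_1$ in the same way as $g$. Then $\|f_1\|^2\le b_s^{(k)}\|\phi\|_\infty^2=o(1)$. By rotation invariance, $Ef_0$ is the constant $E\ntr\phi(X)=1+o(1)$. The map $g\mapsto f$ has Lipschitz constant at most $\mathrm{Lip}(\phi)/\sqrt N$. The Poincar\'e inequality, applied to each coordinate of $f_0$, gives $E\|f_0-Ef_0\|^2\le\mathrm{Lip}(\phi)^2N_{2s-2}/N=o(1)$. Hence $E\|f\|^2=1+o(1)$, and (\ref{delta}) completes the proof.
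\end{proof}

For the cone $K$, the lower bound is a standard argument with nets. The upper bound is a second moment computation in the moment cone $K^*$, of the kind used for spin glasses.

\begin{prop}\label{prop:dK}
For all $(n,k)$, we have $\delta(K)\asymp D/L$ and $w_D(K)^{1/D}\ge cL^{-1/2}$. As $\mu\to\infty$, $\delta(K)L/D\to1$.
\end{prop}
\begin{proof}
Write $d=n-1$ and $m=2k$. The field $\xi=g/\sqrt D$ has unit variance and correlation $\rho=Z_m/D$.

\emph{Lower bounds.} Fix $0<\epsilon\le1/2$. Choose nets $\mathcal N_0$ and $\mathcal N_1$ of the sphere with geodesic meshes $\epsilon\{d/(m(m+d))\}^{1/2}$ and $\epsilon/m$, each of cardinality at most $(C/\text{mesh})^d$. Since $D\ge(1+m/d)^d$ and $md/(m+d)\le2\mu$,
\[
 |\mathcal N_0|\le De^{\tau/2},\qquad|\mathcal N_1|\le De^{\tau},\qquad\text{where }\tau=L+C_\epsilon n .
\]
For $y\in\mathcal N_1$, let $y'$ be a nearest point of $\mathcal N_0$. By isotropy, each unit tangential derivative of $\xi$ has variance at most $m(m+d)/d$. So $\xi(y)-\xi(y')$ has variance at most $\epsilon^2$. With $\beta^2=(1+\epsilon)\tau$, consider the slabs
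\[
 |\xi(x)|\le\beta\quad(x\in\mathcal N_0),\qquad|\xi(y)-\xi(y')|\le2\epsilon\beta\quad(y\in\mathcal N_1).
\]
By \v Sid\'ak's inequality, their intersection has probability at least $\exp(-4De^{-\epsilon\tau/2})$. This is at least $e^{-\epsilon^2D/2}$ if $C_\epsilon$ is large. On the intersection, (\ref{sup}) gives $\|\xi\|_\infty\le\beta':=(1+2\epsilon)\beta/(1-\epsilon)$.

Let $A=\{h\mid\|h\|_\infty\le\beta'\sqrt D\}$. By (\ref{transport}), $E\|g-\Pi(g|A)\|^2\le\epsilon^2D$. Applying (\ref{delta}) to $f=1+\Pi(g|A)/(\beta'\sqrt D)\in K$, we obtain
\[
 \delta(K)^{1/2}\ge(1-\epsilon)\sqrt D/(\beta'+1).
\]
Taking $\epsilon=1/2$ gives $\delta(K)\ge cD/L$. Letting $\mu\to\infty$ and then $\epsilon\to0$ gives the sharp lower bound. Finally, $\vol A\ge(2\pi)^{D/2}P(g\in A)\ge1$ and $\frac12\{1+A/(\beta'\sqrt D)\}\subseteq K\cap\B$. This proves the bound on $w_D(K)$.

\emph{An element of the dual cone.} For $\beta>0$, let $\phi$ be the indicator of $[\beta,\beta+1]$ divided by its standard Gaussian measure. Expand $\phi=\sum_i\alpha_i\mathit{He}_i/i!$ in Hermite polynomials, and put $c_i=\alpha_i^2/i!$. Then $\alpha_0=1$ and $\alpha_1\ge\beta$. From $|\mathit{He}_i(z)|\le(|z|+\sqrt i)^i$ and Parseval's identity,
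\[
 c_i\le\{C(\beta^2+i)/i\}^i\quad(i\ge1),\qquad\sum_ic_i\le Ce^{(\beta+1)^2/2}.
\]
The orthogonal projection of the nonnegative function $\phi(-\xi)$ onto $V_m$ belongs to $K^*$. It has the form $1-\alpha_1\xi+R$, where $ER=0$ and $E\|R\|^2=\iint Z_m\sum_{i\ge2}c_i\rho^i$. By (\ref{proj}), $\|\Pi(g|K)\|\le\sqrt D\,\|1+R\|/\beta$. Put $I_p=D\int|\rho(x,\cdot)|^p$, which is nonincreasing in $p$. For any $p_0\ge3$ we get
\begin{equation}\label{second}
 \delta(K)\le\frac D{\beta^2}\Bigl[1+\sum_{2\le i\le p_0-1}\Bigl\{\frac{C(\beta^2+i)}i\Bigr\}^iI_{i+1}+Ce^{(\beta+1)^2/2}I_{p_0}\Bigr].
\end{equation}
Since $\|\rho(x,\cdot)\|^2=1/D$, inequality (\ref{beckner}) gives
\begin{equation}\label{Ip}
 I_p^{2/p}\le\gamma_m:=\frac{(d-a)_m}{(a)_m}\,N_m^{-(1-2/p)},\qquad a=d/p .
\end{equation}

\emph{Upper bound as $\mu\to\infty$.} Convexity of $\operatorname{artanh}$ on $[0,1)$, used at $d/(2u+d)$, shows that $(d-a+u)/(a+u)\le(1+d/u)^{1-2/p}$ for $u\ge1$. By telescoping, $\gamma_m\le(1+d/l)\gamma_l$ for $1\le l<m$. Take $l=\min(m,\lfloor\epsilon_0d\rfloor)\asymp\mu$, with a small absolute constant $\epsilon_0$. Then
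\begin{equation}\label{gamma}
 \gamma_m\le C\gamma_l\le C\binom{a+l-1}{l}^{-1}N_l^{2a/d}.
\end{equation}
For $1\le u\le\epsilon_0d$ and $2\le a\le d/3$,
\[
 \frac{2a}d\log\Bigl(1+\frac du\Bigr)\le\frac34\log\Bigl(1+\frac{a-1}u\Bigr).
\]
Indeed, this holds at $a=2$ and at $a=d/3$ when $\epsilon_0$ is small, and the right side is concave in $a$. Summing over $u\le l$ gives $\gamma_m\le C\binom{a+l-1}l^{-1/4}$. For $l\ge16$, the binomial coefficient is at least $\max(l,a^{16}/16!)\ge ca^8\sqrt\mu$. Thus
\[
 I_p\le\{Cp/(d\mu^{1/16})\}^p\qquad(3\le p\le d/2).
\]
For a fixed integer $a\ge3$, (\ref{gamma}) and $N_l\le4^d$ also give $I_{d/a}\le C_a^d\,\mu^{-(1-1/a)d/2}$. Take $p_0=d/a$ and $\beta^2=(1-2/a)d\log\mu$ in (\ref{second}). The sum is at most $\sum_{i\ge2}(C\mu^{-1/16}\log\mu)^i=o(1)$, and the last term is also $o(1)$. As $a$ is arbitrary, $\delta(K)\le(1+o(1))D/L$.

\emph{Upper bound for bounded $\mu$.} If $n$ is bounded, use $\delta(K)\le D$. If $k=1$, then $K=\Sigma$ and Proposition \ref{prop:dS} applies. Let $m\ge4$ be fixed and $n$ large. From (\ref{Ip}), $(d-a)_m/(a)_m\le p^m$ and $D\ge(d/m)^m$, we get
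\[
 I_p\le p^m(mp/d)^{m(p/2-1)}\le(C_mp/d)^{p-1}\qquad(3\le p\le d/m).
\]
Take $\beta^2=p_0=c'd$, with $c'>0$ small in terms of $m$. The bracket in (\ref{second}) is then bounded, as required.
\end{proof}

\subsection{Local obstructions for a fixed number of variables}\label{subsec:local}

For fixed $n$, the preceding estimates give the same orders for $K$ and $\Sigma$, so another argument is needed. It applies to the larger closed convex cones
\[
 \Sigma_A=\bigl\{f\in V_{2k}\bigm|(x_1^2+\cdots+x_n^2)^{(A-1)k}f\text{ is a sum of squares}\bigr\},
\]
where $A\ge1$ is an integer. Note that $\Sigma=\Sigma_1\subseteq\Sigma_A\subseteq K$. In this subsection $n\ge3$ and $A$ are fixed, constants may depend on them, and $k$ is sufficiently large.

\begin{prop}\label{prop:local}
There are $J\asymp D$ forms $G_i\in K$ and linear functionals $\ell_i\in\Sigma_A^*$ such that
\begin{gather}
 \ell_i(G_i)\le-1,\qquad\sum_{j\ne i}|\ell_i(G_j)|\le\frac14,\label{loc1}\\
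 \Bigl\|\sum_it_iG_i\Bigr\|^2\le C\sum_it_i^2\quad(t\in\R^J),\qquad\int G_i\le CD^{-1/2},\label{loc2}\\
 \|\ell_i\|\le C,\qquad\sum_i|\ell_i(f)|\le C\sqrt D\int|f|\quad(f\in V_{2k}).\label{loc3}
\end{gather}
\end{prop}
\begin{proof}
The Motzkin polynomial $M(y)=y_1^4y_2^2+y_1^2y_2^4-3y_1^2y_2^2+1$ is nonnegative and lies outside the closed cone of sums of squares of polynomials of degree at most 3. A separating functional is a combination of evaluations on the grid $\{0,\ldots,6\}^2$. Adding a small positive constant to its weights and rescaling, we obtain weights $\omega_y$ with
\[
 \sum_y\omega_yM(y)=-2,\qquad\sum_y\omega_yR(y)^2\ge c\sum_yR(y)^2\quad(\deg R\le3).
\]
Completing the square shows that, for such $R$ and any real numbers $e_y$,
\begin{equation}\label{robust}
 \sum_y\omega_y\{R(y)+e_y\}^2\ge-C\max_ye_y^2 .
\end{equation}

For $0<\eta<1$ and $y\in[0,6]^2$, put
\[
 x(y)=\bigl(\eta y_1/k,\ \eta y_2/k,\ 0,\ldots,0,\ (1-\eta^2|y|^2/k^2)^{1/2}\bigr).
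\]
Until $\eta$ is fixed, constants do not depend on it. Let $Q$ be a form of degree at most $(A+1)k$. By (\ref{sup}), its derivatives of order $i\le4$ are at most $Ck^i\|Q\|_\infty$ on the sphere. The derivatives of $x(y)$ of order $i$ are $O((\eta/k)^i)$. Hence the fourth derivatives of $Q(x(y))$ are at most $C\eta^4\|Q\|_\infty$. Taylor's formula, (\ref{robust}) and (\ref{sup}) give
\begin{equation}\label{taylor}
 \sum_y\omega_yQ(x(y))^2\ge-C\eta^8\|Q\|_\infty^2\ge-C_1\eta^8D\int Q^2 .
\end{equation}

Let $z=(0,\ldots,0,1)$ and $W(x)=\{1+k\,\dist(x,\pm z)\}^{-2n}$, with geodesic distance. Then $\int W\le Ck^{1-n}\le C/D$. With $x_n=\cos\vartheta$, define
\[
 u(x)=\Bigl\{\frac{\sin(l+1)\vartheta}{(l+1)\sin\vartheta}\Bigr\}^{n+3},\qquad l=\Bigl\lfloor\frac{k-3}{n+3}\Bigr\rfloor .
\]
This is the restriction of a form of degree at most $k-3$. It satisfies $u(z)=\|u\|_\infty=1$ and $u(x)^2\le C\{1+k\,\dist(x,\pm z)\}^{-2n-6}$. Put
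\[
 G(x)=M(kx_1/\eta,kx_2/\eta)\,u(x)^2,\qquad
 \ell(f)=\sum_y\omega_y(fu^2)(x(y))+C_1\eta^8D\int fu^2 .
\]
As $G$ is a nonnegative even polynomial of degree at most $2k$, its restriction to the sphere belongs to $K$. Also $G\le C\eta^{-6}W$. Applying (\ref{taylor}) to $Q=qu$ with $q\in V_{Ak}$ shows that $\ell\ge0$ on $\Sigma_A$. Since $u(x(y))=1+O(\eta)$,
\[
 \ell(G)=-2+O(\eta)+O(\eta^8\eta^{-6}).
\]
Fix $\eta$ so that $\ell(G)\le-1$. The second bound in (\ref{sup}), applied to $fu^2$, gives $|\ell(f)|\le CD\int|f|W$.

Take a maximal set of points $z_1,\ldots,z_J$ with $\dist(z_i,\pm z_j)\ge b/k$ for $i\ne j$, where $b\ge1$. Let $W_i$, $G_i$ and $\ell_i$ be the images of $W$, $\sqrt D\,G$ and $\ell/\sqrt D$ under a rotation taking $z$ to $z_i$. By the triangle inequality,
\[
 |\ell_i(G_j)|\le CD\int W_iW_j\le C\{1+k\,\dist(z_i,\pm z_j)\}^{-2n}.
\]
A ball of radius $tb/k$, $t\ge1$, contains at most $Ct^{n-1}$ of the points. Hence the sum over $j\ne i$ is at most $Cb^{-2n}$, and (\ref{loc1}) holds for a large fixed $b$. The same count gives $\sum_iW_i\le C$, and maximality gives $J\asymp k^{n-1}\asymp D$.

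Finally, $0\le G_i\le C\sqrt D\,W_i$ and $|\ell_i(f)|\le C\sqrt D\int|f|W_i$. Together with $(\sum_it_iG_i)^2\le(\sum_it_i^2G_i)(\sum_iG_i)$, these bounds imply (\ref{loc2}) and (\ref{loc3}).
\end{proof}

\begin{prop}\label{prop:fixed}
For fixed $n\ge3$ and $A\ge1$, and all sufficiently large $k$,
\[
 \frac{w_D(\Sigma_A)}{w_D(K)}\le e^{-cD},\qquad
 \frac{\vol\,\Sigma_A^1}{\vol K^1}\le e^{-cD},\qquad
 \delta(K)-\delta(\Sigma_A)\ge cD .
\]
\end{prop}
\begin{proof}
\emph{Volumes.} Let $U(f)$ be either $\|f\|^2/2$ or $\sqrt D\int f$. Let $\mathcal Z(\cC)$ be the Lebesgue integral of $e^{-U}$ over $\cC$. Up to a factor independent of $\cC$, this is $w_D(\cC)$ in the first case and $\vol\,\cC^1$ in the second. Every random vector $F\in\cC$ with a density satisfies
\begin{equation}\label{gibbs}
 \log\mathcal Z(\cC)\ge\Ent(F)-EU(F),
\end{equation}
where $\Ent$ is differential entropy. Equality holds when the density is proportional to $e^{-U}$.

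Let $F$ have this density on $\Sigma_A$. By homogeneity, $E\|F\|^2=D$ in the first case and $E\int F=\sqrt D$ in the second. In both, (\ref{loc3}) gives $\sum_iE\ell_i(F)\le CD$. Since $\ell_i(F)\ge0$, Markov's inequality provides a constant $t>0$ such that $P(\ell_i(F)<t/2)\ge1/2$ for at least half of the indices. Call these indices good.

Let $\zeta_i$ be independent Bernoulli variables with mean $q$, independent of $F$, and put
\[
 F'=F+t\sum_i\zeta_iG_i\in K .
\]
By (\ref{loc1}), $\zeta_i=0$ implies $\ell_i(F')\ge-t/4$. On the other hand, $\zeta_i=1$ and $\ell_i(F)<t/2$ imply $\ell_i(F')<-t/4$. For a good index, the event $\{\ell_i(F')<-t/4\}$ therefore has probability at least $q/2$, and it reveals that $\zeta_i=1$.

The mutual information $\mathrm I(\zeta_i;F')$ is the expected Kullback--Leibler divergence of the posterior law of $\zeta_i$ from its prior law. For a good index it is thus at least $(q/2)\log(1/q)$. By independence of the $\zeta_i$,
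\[
 \Ent(F')-\Ent(F)=\mathrm I(\zeta;F')\ge\sum_i\mathrm I(\zeta_i;F')\ge cDq\log(1/q).
\]
For the linear choice of $U$, (\ref{loc2}) gives $EU(F')-EU(F)\le CDq$. For the quadratic choice it gives
\[
 EU(F')-EU(F)=tq\Bigl\langle EF,\sum_iG_i\Bigr\rangle+\frac{t^2}2E\Bigl\|\sum_i\zeta_iG_i\Bigr\|^2\le CDq .
\]
By (\ref{gibbs}), $\log\mathcal Z(K)-\log\mathcal Z(\Sigma_A)\ge Dq\{c\log(1/q)-C\}$. A small fixed $q$ proves the first two assertions.

\emph{Means.} Now let $F=\Pi(g|\Sigma_A)$ and $R=g-F$. Since $F+K\subseteq K$, we have $\dist(g,K)\le\dist(R,K)$. Hence
\begin{equation}\label{gap}
 \|\Pi(g|K)\|^2-\|F\|^2=\|R\|^2-\dist(g,K)^2\ge\|\Pi(R|K)\|^2\ge c\sum_i\langle R,G_i\rangle_+^2 .
\end{equation}
For the last step, test $R$ against $\sum_i\langle R,G_i\rangle_+G_i\in K$ and use (\ref{loc2}).

By (\ref{loc2}) and (\ref{loc3}), $\sum_iE\{\ell_i(F)+\langle R,G_i\rangle^2\}\le CD$. So for at least half of the indices, the event
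\[
 \ell_i(F)\le C_2,\qquad|\langle R,G_i\rangle|\le C_2
\]
has probability at least $1/2$. Fix such an index and regard $\ell_i$ as a vector. Let $F_t$ and $R_t$ be defined as $F$ and $R$, with $g-t\ell_i$ in place of $g$. Metric projections are firmly nonexpansive and $\ell_i(F_t)\ge0$, so on this event
\[
 \|F-F_t\|^2\le\langle F-F_t,t\ell_i\rangle\le tC_2 .
\]
As $R_t=R-t\ell_i+F-F_t$, we obtain $\langle R_t,G_i\rangle\ge t-C_2-C\sqrt t\ge1$ for a large constant $t$. The Cauchy--Schwarz inequality for the Gaussian likelihood ratio now gives
\[
 P(\langle R,G_i\rangle\ge1)\ge e^{-t^2\|\ell_i\|^2}P(\langle R_t,G_i\rangle\ge1)^2\ge c .
\]
Taking expectations in (\ref{gap}) finishes the proof.
\end{proof}

\subsection{Comparison of the two cones}

\begin{thm}\label{thm:main}
For every $(n,k)$ outside the Hilbert cases, with absolute constants,
\[
 \log\frac{w_D(K)}{w_D(\Sigma)}\asymp\log\frac{\vol K^1}{\vol\,\Sigma^1}
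 \asymp D\log\binom{n+\min(k,n^2)}{n},
\]
and
\[
 \delta(K)-\delta(\Sigma)\asymp\frac{D}{n\log(1+\min(n,k))}.
\]
Each of the two logarithms equals $D\{\Psi/2+O(\log n)\}$.
\end{thm}
\begin{proof}
Let $\Xi$ be either logarithm divided by $D$. We have $c/n\le w_D(K)^{1/D}\le1$ by Proposition \ref{prop:dK}. Propositions \ref{prop:section} and \ref{prop:vol} therefore give $\Xi=\Psi/2+O(\log n)$. Since $\Phi\ge\log n$, it follows that
\[
 c\,\Phi-C\log n\le\Xi\le C\Phi .
\]
Also $\delta(K)-\delta(\Sigma)\le CD/L$ by Proposition \ref{prop:dK}. Only the lower bounds remain.

If $k\ge k_1$ and $n\ge k_1^2$, then $\Phi\ge(k_1/2)\log n$. For a large absolute $k_1$, this gives $\Xi\ge c\Phi$. If $2\le k<k_1$, then (\ref{urysohn}) and Propositions \ref{prop:section}, \ref{prop:dS} and \ref{prop:dK} give
\[
 e^{\Xi}\ge c\{D/(LN)\}^{1/2}\ge c\sqrt n ,
\]
while $\Phi\le k_1\log(n+1)$. Again $\Xi\ge c\Phi$ for large $n$. For every $k\ge2$,
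\[
 D/N\ge\{1+(n-1)/(2k)\}^k\ge n^2/16 .
\]
Thus $N=o(D/L)$ uniformly in $k\ge2$, and Propositions \ref{prop:dS} and \ref{prop:dK} give $\delta(K)-\delta(\Sigma)\ge cD/L$ for large $n$. This proves the theorem for $n\ge n_0$, where $n_0$ is absolute.

For $3\le n<n_0$, we have $\Phi\asymp L\asymp1$. Proposition \ref{prop:fixed} with $A=1$ then covers all but finitely many pairs $(n,k)$. For each remaining non-Hilbert pair, Hilbert's theorem shows that $K\setminus\Sigma$ is nonempty. It has interior points, because $\Sigma$ is closed and $K$ is the closure of its interior. Hence $\Xi>0$ and $\delta(K)>\delta(\Sigma)$, and decreasing $c$ completes the proof.
\end{proof}

\begin{rem}\label{rem:design}
Suppose only that $\kappa^{-1}\|f\|^2\le h_0^{-1}\sum_hf(x_h)^2\le\kappa\|f\|^2$ on $V_{2k}$, and define $w_D$ and $\delta$ in the metric of the design. Then Theorem \ref{thm:main} holds with constants depending on $\kappa$. Indeed, comparison of the unit balls and of the Gaussian covariances shows that $w_D^{1/D}$ and $\delta$ change by bounded factors, which suffices for large $n$. The proof of Proposition \ref{prop:fixed} does not use rotation invariance, and the bounds (\ref{loc1})--(\ref{loc3}) persist. The finitely many remaining pairs follow by compactness of the set of metrics. We make no claim for metrics that are not uniformly comparable with the $L^2$ metric.
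\end{rem}

\section{Computational aspects}\label{sec:comp}

\subsection{The semidefinite procedure for the MLE}

The multivariate version of the procedure of \citet{KK} minimizes $\|\widehat f-T_k^*Q\|$ subject to $Q\succeq0$. It returns the statistics $\lambda_{01}(\Sigma)$ and $\lambda_{12}(\Sigma)$. In the Hilbert cases these are the LRT statistics for positivity. In the other cases they are not valid approximations when $D$ is large.

\begin{prop}\label{prop:sdp}
Along any sequence of non-Hilbert cases with $D\to\infty$, the following hold under $H_0$.

(i) The total variation distance between the laws of $\lambda_{01}(\Sigma)$ and $\lambda_{01}(K)$ tends to one. The same is true for $\lambda_{12}$.

(ii) For fixed $0<\alpha<1$, the probability that $\lambda_{12}(\Sigma)$ exceeds the upper $\alpha$ point of $\lambda_{12}(K)$ tends to one.

If $n$ and $A$ are fixed, both statements also hold with $\Sigma_A$ in place of $\Sigma$.
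\end{prop}
\begin{proof}
All the standard deviations are at most $2\sqrt D$. The means differ by at least $cD/L$, by Theorem \ref{thm:main} or Proposition \ref{prop:fixed}. Since $k\ge2$, we have $D\ge n^4/24$ and so $L=o(\sqrt D)$. Apply Chebyshev's inequality.
\end{proof}

Changing the critical value does not repair the test of $H_1$ against $H_2$. Fix a non-Hilbert pair, and draw $f$ uniformly from the unit vectors of $K$. With probability at least $1-e^{-cD\Phi}$, $f$ lies outside $\Sigma$. For every such $f$, the semidefinite estimator is inconsistent and $\lambda_{12}(\Sigma)\to\infty$ in probability as $h_0\to\infty$, although the hypothesis of positivity is true.

\subsection{Regression surfaces: An example}

Take two explanatory variables, so that $n=3$ and $D=(k+1)(2k+1)$. For degrees 2 and 4, the semidefinite procedure is exact. For degree $2k\ge6$, Theorem \ref{thm:main} shows that the proportion of nonnegative surfaces that are sums of squares lies between $e^{-Ck^2}$ and $e^{-ck^2}$. The null means of the two statistics differ by a quantity of order $k^2$, whereas their standard deviations are $O(k)$. By Proposition \ref{prop:fixed}, both conclusions persist for large $k$ if squares of degree $Ak$ are allowed, for any fixed $A$. The constants given by our proofs are small, so this does not measure the size of the effect at a particular low degree.

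\end{document}
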